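\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Bk}{{\mathcal B}}
\newcommand{\Nk}{{\mathcal N}}
\newcommand{\Sk}{{\mathcal S}}
\newcommand{\Zk}{{\mathcal Z}}
\newcommand{\gam}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\sign}{\operatorname{sign}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Folds of the connectedness locus]{Connectedness locus for pairs of affine maps:\\
folds, point components and cusp corners}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Nk$ be the connectedness locus for pairs of planar affine maps with a common
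linear part ${\rm diag}(\gam,\lam)$. Solomyak proved that a part of $\Nk$ is locally
connected. We show that $\Nk$ itself is not. Every horizontal line sufficiently close
to $\lam=1$ carries a Cantor set of points, each of which is a component of $\Nk$ and a
limit of nondegenerate components. Such points form a set of Hausdorff dimension at
least $5/4$. In the positive quadrant, local connectedness can fail only at ``folds,''
where an associated power series has a multiple zero. We find the exact asymptotic
threshold for this failure near $(1/2,1)$, and it agrees with the boundary of
Solomyak's region. Away from the folds we characterize the cusp corners of $\Nk$ and
prove that they are dense in its boundary.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the notation and with what is known about the topology of the locus. Let
$$
\Bk=\Bigl\{f(x)=1+\sum_{n\ge1}f_nx^n:\ f_n\in\{-1,0,1\}\Bigr\},
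$$
and let $\Bk_{[-1,1]}$ be the larger class in which $f_n\in[-1,1]$. The set we study is
$$
\Nk=\{(\gam,\lam)\in(-1,1)^2:\ f(\gam)=f(\lam)=0\ \text{for some } f\in\Bk\}.
$$
If $T={\rm diag}(\gam,\lam)$, $\gam\ne\lam$, and ${\bf b}$ is cyclic for $T$, then the
attractor of $\{T{\bf x},T{\bf x}+{\bf b}\}$ is connected exactly when
$(\gam,\lam)\in\Nk$; see Shmerkin and Solomyak \cite{SS}.

Series in $\Bk$ have no zeros in $(-\half,\half)$, so the part of $\Nk$ in each quadrant
is open and closed in $\Nk$. As in \cite{Sol}, we work in the positive quadrant. Put
$$
\Nk_0=\Nk\cap(0,1)^2,\qquad \Nk_+=\{(\gam,\lam)\in\Nk_0:\ \gam<\lam\}.
$$
The set $\Nk_0$ contains the diagonal $\{(t,t):\half\le t<1\}$ and the ``trivial part''
$\Nk_t=\{(\gam,\lam)\in(0,1)^2:\gam\lam\ge\half\}$, see \cite{SS}. We call the component
containing these two sets the \emph{main component}.

The set of complex zeros of series in $\Bk$ is connected and locally connected, by a
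theorem of Bousch \cite{Bou} that builds on an idea of Odlyzko and Poonen \cite{OP};
see also Bandt \cite{Ban}. Solomyak \cite{Sol} adapted this method to $\Nk$. Let
$\widetilde\Nk_+$ consist of those $(\gam,\lam)\in\Nk_+$ for which some $f\in\Bk$
vanishes at $\gam$ and $\lam$ and has at least three zeros in $(0,\lam]$, counted with
multiplicity. He proved that $\Nk_+\setminus(\widetilde\Nk_+\cup\Nk_t)$ is locally
connected \cite[Theorem 2.4]{Sol}, and he conjectured that the locus is connected. The
excluded set $\widetilde\Nk_+$ lies on or above the graph of a function $\psi$, where
$\psi(\gam)$ is the least possible third positive zero of a series in $\Bk_{[-1,1]}$
vanishing at $\gam$. By \cite[Proposition 2.5]{Sol}, $\psi(\gam)\to1$ as
$\gam\to\half+$, and the extremal series has a double zero at $\psi(\gam)$. He also gave
a sufficient condition for a point of $\Nk_+$ to be a corner with zero interior angle
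\cite[Theorem 2.3]{Sol}.

Later, Hare and Sidorov \cite{HS} proved that the locus is not simply connected. Rosler
\cite{Ros} proved that off the diagonal $\Nk$ is the closure of its interior, except
possibly for isolated points; he records Solomyak's theorem as the only known result on
its local connectedness. Recently Espigul\'e \cite{Esp} showed that the closure of the
off-diagonal part of $\Nk$ meets the diagonal in a set with infinitely many components.
In the positive quadrant all of these lie in the main component of $\Nk_0$. He also
proved that the closure of the nonreal roots of integer polynomials of height at most
$h$ is not locally connected for most $h$.

Here we show that Solomyak's local connectedness theorem does not extend to the whole
locus, we identify the obstruction, and we locate the place where it first appears. Our
construction has two precedents. Hare and Sidorov \cite{HS} use long runs of equal digits
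to obtain unique addresses, and Espigul\'e \cite{Esp} separates components by comparing
all series with a reference series near a real double zero. Our comparison rests on
counting binary carries when $\gam$ is close to $\half$. No proof below depends on a
computer.

From \cite{BBBP} we use that a positive zero of a series in $\Bk_{[-1,1]}$ is at least
$\alpha_2\approx0.649$ if it is multiple, and at least $\alpha_3\approx0.7279>2^{-1/2}$
if its multiplicity is three or more.

\section{Statement of results}

\begin{defi}
A series $f\in\Bk$ is a \emph{witness} for $(\gam,\lam)$ if $f(\gam)=f(\lam)=0$. A point
$(\gam,\lam)\in\Nk_0$ with $\gam\ne\lam$ is a \emph{fold} if one of its witnesses has a
multiple zero at $\gam$ or at $\lam$.
\end{defi}

We say that a set is locally connected at $z$ if $z$ has arbitrarily small connected
neighborhoods in that set. Near the corner $(\half,1)$ the natural coordinate is
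$$
\varrho(\gam,\lam)=(2\gam-1)^{\log\lam/\log\gam}.
$$
Thus $\varrho=\lam^\kappa$ when $2\gam-1=\gam^\kappa$. Let $\rho_*\approx0.6469$ be the
unique solution in $(\half,1)$ of
\begin{equation}\label{eq-rho}
\rho\log\rho=(\rho-\half)\log(\rho-\half);
\end{equation}
see the Appendix. Our main result is the following.

\begin{theorem}\label{th-main}
For every $\eps>0$ there is $\lam_\eps<1$ with the following property. For each
$\lam\in(\lam_\eps,1)$ there is a Cantor set $K_\lam\subset(\half,\half+\eps)$, with
$\dim_H K_\lam\ge\frac14-\eps$, such that for all $\gam\in K_\lam$ the point
$z=(\gam,\lam)$ belongs to $\Nk$ and satisfies:

{\bf (a)} $\{z\}$ is a connected component of $\Nk$;

{\bf (b)} every neighborhood of $z$ contains infinitely many components of $\Nk$ that
are not single points, so $\Nk$ is not locally connected at $z$;

{\bf (c)} $|\varrho(z)-\rho_*|<\eps$.

\noindent
In particular, $\Nk_0$ has continuum many components, and the points satisfying
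{\rm (a)} and {\rm (b)} form a set of Hausdorff dimension at least $5/4$.
\end{theorem}

These points are folds. The next theorem shows that folds are the only obstruction.
Every fold in $\Nk_+$ belongs to $\widetilde\Nk_+$, so it extends the local
connectedness statement of \cite[Theorem 2.4]{Sol}.

\begin{theorem}\label{th-locon}
The set $\Nk_0$ is locally connected at each of its points that is not a fold. Every
component of $\Nk_0$ other than the main one contains a fold.
\end{theorem}

The constant $\rho_*$ in Theorem~\ref{th-main} cannot be lowered, even for real
coefficients.

\begin{prop}\label{prop-thr}
Suppose that $(\gam_j,\lam_j)\to(\half,1)$ and that for each $j$ some series in
$\Bk_{[-1,1]}$ has a zero at $\gam_j$ and a multiple zero at $\lam_j$. Then
$\liminf\varrho(\gam_j,\lam_j)\ge\rho_*$.
\end{prop}

Together these results give the exact threshold, and show that Solomyak's curve $\psi$
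is asymptotically sharp.

\begin{cor}\label{cor-sharp}
Let $\Zk$ be the set of points at which $\Nk_0$ is not locally connected. As
$(\gam,\lam)\to(\half,1)$ within $\Zk$,
$$
\liminf\varrho(\gam,\lam)=\rho_*\qquad\text{and}\qquad
\limsup\frac{1-\lam}{1-\psi(\gam)}=1.
$$
\end{cor}

We turn to corners. In \cite[Theorem 2.3]{Sol} a cusp is obtained under the assumption
that there is only one witness, that its coefficients are eventually $+1$, and that its
two zeros are simple with prescribed signs of the derivative. The remarks after that
theorem suggest that the other visible corners have a similar origin. The next theorem
drops the uniqueness assumption, gives a converse, and shows that corners occur
throughout the boundary.

\begin{theorem}\label{th-tips}
Let $z_0=(\gam_0,\lam_0)\in\Nk_+$ be a point that is not a fold, let $\sigma\in\{-1,1\}$,
and put $\alpha=\log\lam_0/\log\gam_0$. The following are equivalent:

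{\bf (i)} for some $c>0$, no point of $\Nk$ near $z_0$ satisfies
$|\gam-\gam_0|<c\,\sigma(\lam_0-\lam)$;

{\bf (ii)} every witness $f$ for $z_0$ has $f_n=\sigma\sign f'(\lam_0)$ for all large $n$;

{\bf (iii)} for some $C_1,C_2>0$, all points of $\Nk$ near $z_0$ satisfy
$$
C_1|\gam-\gam_0|^\alpha\le\sigma(\lam-\lam_0)\le C_2|\gam-\gam_0|^\alpha .
$$
If these conditions hold, we call $z_0$ a \emph{cusp corner}. Such a point has algebraic
coordinates, has finitely many witnesses, and is not isolated in $\Nk$. Every point of
$\Nk_+\cap\partial\Nk$ that is not a fold is a limit of cusp corners or is one itself.
\end{theorem}

\noindent{\bf Remarks.} 1. By Theorem~\ref{th-main} the connectedness conjecture is
false. By Theorem~\ref{th-locon}, each component of $\Nk_+$ or its mirror image that
stays strictly below the graph of $\psi$ (respectively, its mirror image) is part of the
main component.

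2. We do not determine $\dim_H\Zk$. We expect it to be $2$, but prove only the lower
bound $5/4$. The loss comes from the gaps that our construction needs between blocks of
free coefficients. We also leave open whether each individual component of $\Nk_0$ is
locally connected, and Rosler's question whether $\Nk$ has isolated points.

\section{Proofs}

The class $\Bk$ is compact under coefficientwise convergence, which is the same as
locally uniform convergence in the unit disk. Hence $\Nk$ is closed in $(-1,1)^2$, and
\begin{equation}\label{eq-comp}
\parbox{0.82\textwidth}{an open subset of $\Bk$ that contains all witnesses for $z$
also contains all witnesses for points near $z$.}
\end{equation}
A \emph{cylinder} of length $n$ is the set of $f\in\Bk$ with prescribed
$f_1,\dots,f_n$. The following is Bousch's argument \cite{Bou}, which is also used in
\cite{Ban,Sol}.

\begin{lemma}\label{lem-bou}
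Let $\pi$ be a continuous map from a cylinder to a metric space. If $\pi(f)$ depends only
on the zeros of $f$ in the unit disk and their multiplicities, then the image of $\pi$ is
connected.
\end{lemma}

\noindent{\em Proof.} Suppose that the image is the union of two disjoint nonempty closed
sets. By uniform continuity there is a subcylinder of maximal length $n$ whose image meets
both. Let $P$ be the polynomial formed by its prescribed terms. The series $P$ and
$P/(1\pm x^{n+1})$ have the same zeros in the disk, and they lie one in each of its three
subcylinders of length $n+1$. By maximality, all three subcylinders are then mapped into
the same closed set, a contradiction. \qed

\medskip

Suppose that $f\in\Bk$ has simple zeros at two distinct points $\gam,\lam\in(0,1)$, and
take small disks centered at these points. By Rouch\'e's theorem, every $g$ in a
sufficiently long cylinder containing $f$ has exactly one zero in each disk, and these
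zeros are real. By Lemma~\ref{lem-bou} the resulting pairs form a connected subset of
$\Nk_0$ containing $(\gam,\lam)$. We call it a \emph{patch} of $f$.

\medskip

\noindent{\em Proof of Theorem~\ref{th-main}.}
Let $k$ be a large even integer, and let $\ell,m$ be integers with
\begin{equation}\label{eq-klm}
4k\le\ell\le5k,\qquad m\ge20k.
\end{equation}
For $j\ge1$ put $a_j=m+2jk$. Define the \emph{windows}
$W_j=\{a_j,\dots,a_j+k/2-1\}$, and let $W=\bigcup_jW_j$. For $S\subset W$ let
$$
F_S(x)=\frac{1-2x+2x^k-2x^\ell+2x^m}{1-x}-\sum_{n\in S}x^n\ \in\ \Bk .
$$
The coefficient of $x^n$ is $-1$ on $[1,k)$, is $+1$ on $[k,\ell)$, and is $-1$ on
$[\ell,m)$. For $n\ge m$ it is $0$ on $S$ and $+1$ elsewhere. We also put
$$
J=\{x\in(0,1):\ 0.64\le x^k\le0.65\},\qquad E(r)=\frac{r^2(1-\sqrt r)}{1-r^2},
$$
so that $(1-x)\sum_{n\in W}x^n=x^mE(x^k)$.

As $k\to\infty$, the series $F_S$ converges to $(1-2x)/(1-x)$, uniformly in $\ell,m,S$.
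So for large $k$ we have $F_S'<0$ on $[0,0.6]$, and $F_S$ has a unique zero $\gam_S$ in
this interval, which tends to $\half$. Write $\gam=\gam_S$ and $\tau=2\gam-1$. The equation
$F_S(\gam)=0$ gives
\begin{equation}\label{eq-tau}
\tau=2\gam^k-\xi\ \ \text{with}\ \ 0\le\xi\le2\gam^\ell;\qquad\text{in particular,}\ \
\gam^k\le\tau\le2\gam^k .
\end{equation}
Since $2\gam^2<1$, we have $\tau<\gam^{k-2}$, which is equivalent to
\begin{equation}\label{eq-Y}
\gam+\gam^2+\dots+\gam^{k-3}<1 .
\end{equation}
Consequently, for every $q\ge0$ and large $k$,
\begin{equation}\label{eq-W}
\sum_{n\in W,\ n>q}\gam^{n-q}\le\gam+\dots+\gam^{k/2}+\frac{\gam^{3k/2}}{1-\gam}
<1-\gam^{k-3}.
\end{equation}

We need two lemmas. The first compares $F_S$ with every other series that vanishes at
$\gam_S$.

\begin{lemma}\label{lem-comp}
The following holds for all sufficiently large $k$, all $\ell,m$ as in \eqref{eq-klm},
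all $S\subset W$ and all $x\in J$. Let $g\in\Bk$ satisfy $g(\gam_S)=0$ and $g\ne F_S$,
and let $q$ be the first index at which the coefficients of $g$ and $F_S$ differ.

{\bf (a)} If $q<k$, then $g(x)<0$.

{\bf (b)} If $k\le q<\ell$, then $g(x)>F_S(x)$.

{\bf (c)} If $q\ge\ell$, then $g(x)<F_S(x)$.
\end{lemma}

The second produces many series $F_S$ with a double zero at a prescribed point.

\begin{lemma}\label{lem-double}
Given $\eps>0$, there is $\rho\in(0.64,0.65)$ with $|\rho-\rho_*|<\eps$ such that the
following holds. For every $\lam$ close to $1$ one can choose $k,\ell,m$ as in
\eqref{eq-klm}, with $\lam^k\to\rho$ as $\lam\to1$, and a family $\Sk$ of subsets of $W$
such that:

{\bf (a)} $F_S(\lam)=F_S'(\lam)=0$ for all $S\in\Sk$;

{\bf (b)} for $S\in\Sk$, each window has at least four elements in $S$ and at least four
outside $S$;

{\bf (c)} $\Sk$ consists of all sets obtained by choosing $S\cap W_1$, $S\cap W_2,\dots$
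in turn, with exactly $B$ options at each step, where $\log_2B=(\half-o(1))k$ as
$\lam\to1$.
\end{lemma}

Let us derive the theorem from these lemmas. Fix $\eps$, take $\lam$ close to $1$, and put
$K_\lam=\{\gam_S:S\in\Sk\}$. Note that $\lam$ is interior to $J$ and that
$K_\lam\subset(\half,\half+\eps)$. By \eqref{eq-tau},
$\varrho(\gam_S,\lam)=\lam^{k+O(1)}\to\rho$, which gives part (c) of the theorem.

\smallskip

{\sc Claim 1.} {\em $K_\lam$ is a Cantor set of dimension at least $\frac14-\eps$.}

\smallskip

The map $S\mapsto\gam_S$ is continuous. Suppose that $S$ and $S'$ first differ at
$q\in W_j$. By \eqref{eq-W},
$$
|F_{S'}(\gam_S)|=|F_{S'}(\gam_S)-F_S(\gam_S)|\ge\gam_S^{\,q+k-3}\ge2^{-a_{j+1}} .
$$
Since $|F_{S'}'|<7$ on $[0,0.6]$, we get $|\gam_S-\gam_{S'}|\ge2^{-a_{j+1}}/7$. Thus the
map is injective, and $K_\lam$ is a Cantor set. Give the $B$ options equal probability at
each step. A set of diameter less than $2^{-a_{j+1}}/7$ then has mass at most $B^{-j}$.
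Since $a_{j+1}-a_j=2k$, the mass distribution principle \cite[\S4.1]{Fal} gives
$\dim_HK_\lam\ge(\log_2B)/(2k)=\frac14-o(1)$.

\smallskip

Now fix $S\in\Sk$ and write $f=F_S$, $\gam=\gam_S$, $z=(\gam,\lam)$.

\smallskip

{\sc Claim 2.} {\em The zero of $f$ at $\lam$ has multiplicity exactly two, $f<0$ on
$J\setminus\{\lam\}$, and $f$ is the only witness for $z$.}

\smallskip

The coefficients of $f$ change sign four times. By Descartes' rule of signs for power
series \cite[Part V, Ch.~1]{PS}, $f$ has at most four zeros in $(0,1)$, counted with
multiplicity. At $x_1=0.8^{1/k}$ we have
$$
(1-x_1)f(x_1)\le0.6-2(0.8)^5+2(0.8)^{20}+o(1)<0,
$$
while $f(x)\to+\infty$ as $x\to1$. So $f$ has a zero in $(x_1,1)$. Together with $\gam$
and the double zero $\lam$, this accounts for all four. Hence $f<0$ on
$(\gam,x_1]\setminus\{\lam\}$, which contains $J\setminus\{\lam\}$. Finally,
Lemma~\ref{lem-comp} with $x=\lam$ shows that no other series in $\Bk$ vanishes at both
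$\gam$ and $\lam$.

\smallskip

{\sc Claim 3.} {\em The point $z$ is interior to arbitrarily small rectangles whose
boundaries are disjoint from $\Nk$.}

\smallskip

By Claim 2 and \eqref{eq-comp}, $z$ has a neighborhood $U\subset(0,1)\times J$ such that
every witness for a point of $U$ agrees with $f$ at all indices below $\ell$. Let $S'$ be
any subset of $W$, and let $g$ be a witness for a point $(\gam_{S'},x)\in U$. Then either
$g=F_{S'}$, or Lemma~\ref{lem-comp}(c) applies to $g$ and $F_{S'}$. In both cases
$0=g(x)\le F_{S'}(x)$. Therefore
\begin{equation}\label{eq-wall}
(\gam_{S'},x)\in U\ \text{ and }\ F_{S'}(x)<0\quad\Longrightarrow\quad
(\gam_{S'},x)\notin\Nk .
\end{equation}
Fix a small $\delta>0$. By \eqref{eq-wall} the points $(\gam,\lam\pm\delta)$ are not in
$\Nk$. As $\Nk$ is closed, short horizontal segments centered at them miss $\Nk$ too.

For the left side of the rectangle, take a large $q\in W\setminus S$ and put
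$S^-=S\cup\{q\}$. Then $F_{S^-}=f-x^q$ is negative on $J$ and at $\gam$, so
$\gam_{S^-}<\gam$.

For the right side, take a large $q\in S$, say $q\in W_j$, and four distinct indices
$n_1,\dots,n_4\in W_{j+1}\setminus S$. Put $S^+=(S\setminus\{q\})\cup\{n_1,\dots,n_4\}$,
so that
$$
F_{S^+}(x)=f(x)+x^q\Bigl(1-\sum_{i=1}^4x^{n_i-q}\Bigr).
$$
On $J$ the last factor is at most $1-4(0.64)^{5/2}<0$, and at $\gam$ it is positive by
\eqref{eq-W}. Thus $F_{S^+}<0$ on $J$ and $\gam_{S^+}>\gam$.

Both $\gam_{S^\pm}$ tend to $\gam$ as $q\to\infty$. By \eqref{eq-wall}, for large $q$ the
boundary of $[\gam_{S^-},\gam_{S^+}]\times[\lam-\delta,\lam+\delta]$ is disjoint from
$\Nk$. This proves the claim, and with it part (a) of the theorem.

\smallskip

{\sc Claim 4.} {\em Each rectangle from Claim 3 contains a component of $\Nk$ with more
than one point.}

\smallskip

Take a large $q\in S$ and let $g=f+x^q\in\Bk$. By Rouch\'e's theorem, $g$ has one zero in
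a small disk about $\gam$ and two zeros in a small disk about $\lam$. It is positive at
$\lam$ and negative at the two real boundary points of the latter disk. So all three
zeros are real and simple, and $g$ is a witness with simple zeros for a point $z'$ inside
the rectangle. A patch of $g$ through $z'$ is not a single point, because for large
$q'\in S$ it contains a pair of zeros of $g+x^{q'}$, and this series is not a witness for
$z'$. The component of $z'$ contains the patch and cannot leave the rectangle. The claim
is proved.

\smallskip

This component is closed and does not contain $z$, so it misses all sufficiently small
rectangles about $z$. Repeating the argument gives part (b).

Finally, Marstrand's slicing theorem \cite[\S7.1]{Fal} says that for a planar set $X$,
almost every horizontal line meets $X$ in a set of dimension at most
$\max(0,\dim_HX-1)$. Hence the points satisfying (a) and (b) form a set of dimension at
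least $\frac54-\eps$, for every $\eps>0$. \qed

\medskip

The proof of Lemma~\ref{lem-comp} is based on the following estimate. In base $2$ a carry
can be repaid exactly. In base $1/\gam$ it leaves a small positive error, which forces
the carry to persist for about $k$ steps.

\begin{lemma}\label{lem-carry}
Let $k$ be large and $\gam=\gam_S$. Let $(b_n)_{n\ge0}$ and $(b'_n)_{n\ge0}$ be sequences
in $\{0,1,2\}$ that first differ at the index $q$, with $b_q>b'_q$. Suppose that
$$
0\le\Delta:=\sum_n(b_n-b'_n)\gam^n\le3\gam^{q+k},
$$
and that for some $a>q$ we have $b_n=0$ whenever $a\le n\le q+k+2$. Assume also one of the
following:

{\bf (i)} $b_n\ge1$ for $q\le n<a$; in this case put $p=q$.

{\bf (ii)} $\sum_{j\ge1}b_{n+j}\gam^j<1$ for $q\le n<a$; in this case put $p=a$.

\noindent
Then, with $N=q+k-5$, for all $x\in(\half,1)$,
$$
\sum_n(b'_n-b_n)x^n\ \ge\ (2x-1)\sum_{n=p}^Nx^n-4x^{N+1}-\sum_{n>N}b_nx^n .
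$$
\end{lemma}

\noindent{\em Proof.} Define integers $c_n$ and reals $e_n$ by $c_{-1}=e_{-1}=0$ and
$$
c_n=2c_{n-1}+b_n-b'_n,\qquad e_n=(e_{n-1}+\tau c_{n-1})/\gam .
$$
Then $c_n=0$ for $n<q$, $c_q\ge1$, and $e_n=\tau\sum_{q\le i<n}c_i\gam^{i-n}$. Since
$2\gam=1+\tau$, induction gives $\sum_{i\le n}(b_i-b'_i)\gam^{i-n}=c_n-e_n$. Put
$y_n=\sum_{j\ge1}b_{n+j}\gam^j$ and $y'_n=\sum_{j\ge1}b'_{n+j}\gam^j$. Splitting the sum
$\Delta$ at $n$, we obtain
\begin{equation}\label{eq-carry}
c_n=y'_n-y_n+e_n+\Delta\gam^{-n}.
\end{equation}

We first show that $c_n\le2$ for $n\le N$. If this holds at all earlier indices, then
$e_n\le4\gam^{q+k-n}/(1-\gam)$ by \eqref{eq-tau}. So \eqref{eq-carry} gives
$$
c_n\le\frac{2\gam+4\gam^5}{1-\gam}+3\gam^5<3,
$$
because $\gam$ is close to $\half$.

Next we bound $c_n$ from below, again by induction. By \eqref{eq-carry},
$c_n\ge e_n-y_n$. Let $q<n<a$. In case (i) we have $c_n\ge2c_{n-1}-1\ge1$. In case (ii) we
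have $e_n\ge0$ and $y_n<1$, so $c_n\ge0$. Now let $a\le n\le N$. All earlier $c_i$ are
nonnegative and $c_q\ge1$, so
$$
e_n\ge\tau\gam^{q-n}\ge\gam^{q+k-n}>\frac{2\gam^{q+k+3-n}}{1-\gam}\ge y_n .
$$
Hence $c_n\ge1$. We have shown that $c_n\ge0$ for all $n\le N$, and that $c_n\ge1$ for
$p\le n\le N$. The lemma now follows from $b'_n\ge0$ and the identity
$$
\sum_{n\le N}(b'_n-b_n)x^n=\sum_{n\le N}(2c_{n-1}-c_n)x^n
=(2x-1)\sum_{n\le N}c_nx^n-2c_Nx^{N+1}. \qed
$$

\medskip

\noindent{\em Proof of Lemma~\ref{lem-comp}.}
Write $f=F_S$, $\gam=\gam_S$ and $r=x^k\in[0.64,0.65]$. All terms $o(1)$ tend to zero as
$k\to\infty$, uniformly in the other data.

If $q$ lies in one of the runs $[1,k)$, $[k,\ell)$, $[\ell,m)$, then it is one of the last
two indices of that run. Otherwise $g_n-f_n$ would be zero or have the sign of $g_q-f_q$
for $n=q+1,q+2$, and we would get
$|g(\gam)-f(\gam)|\ge\gam^q\bigl(1-2\gam^3/(1-\gam)\bigr)>0$.

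\smallskip

(b) Apply Lemma~\ref{lem-carry}(i) with $b_n=1+f_n$, $b'_n=1+g_n$, $a=\ell$ and
$\Delta=0$. Since $b_n=0$ on $[\ell,m)$ and $m-\ell\ge15k$, we get
$$
(1-x)\bigl(g(x)-f(x)\bigr)\ge x^\ell\bigl(1-r-2r^{15}-o(1)\bigr)>0 .
$$

(c) Let $b_n=1-f_n$ and $b'_n=1-g_n$, so again $\Delta=0$. For $n\ge m$, $b_n$ is the
indicator of $S$. If $q<m$, then Lemma~\ref{lem-carry}(i) with $a=m$ gives
$$
(1-x)\bigl(f(x)-g(x)\bigr)\ge x^m\bigl(1-r-E(r)-o(1)\bigr).
$$
Suppose that $q\ge m$. If $b'_q>b_q$, then \eqref{eq-W} gives $\Delta<0$. Hence
$b_q>b'_q$, so $q\in W_j$ for some $j$. By \eqref{eq-W}, Lemma~\ref{lem-carry}(ii)
applies with $a=a_j+k/2$. Since $N\ge a_j+k-5$, it gives
$$
(1-x)\bigl(f(x)-g(x)\bigr)\ge x^{a_j}\bigl(\sqrt r-r-E(r)-o(1)\bigr).
$$
Both lower bounds are positive for large $k$, because
$$
1-r-E(r)>\sqrt r-r-E(r)=(1-\sqrt r)\Bigl(\sqrt r-\frac{r^2}{1-r^2}\Bigr),
$$
and here $\sqrt r\ge0.8$ while $r^2/(1-r^2)<0.74$.

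\smallskip

(a) Here $q\in\{k-2,k-1\}$. We compare $g$ with the auxiliary series
$$
h(x)=1-x-\dots-x^{k-2}+\frac{x^{2k-2}}{1-x}=\frac{1-2x+x^{k-1}+x^{2k-2}}{1-x}.
$$
Put $t=\gam^{k-1}$. By \eqref{eq-tau}, $\tau=t(1+\tau)-\xi$, whence
$$
-(1-\gam)h(\gam)=\tau-t-t^2=\frac{t^3-\xi}{1-t}.
$$
Since $0\le\xi\le2\gam^{4k}<t^3$, we have $0<-h(\gam)\le3\gam^{3k-3}$.

Let $b_n=1-h_n$ and $b'_n=1-g_n$, so that $\Delta=-h(\gam)$. We have $b_n=2$ on
$[1,k-2]$, $b_n=1$ on $[k-1,2k-3]$, and $b_n=0$ afterwards. Let $q'$ be the first index at
which $b$ and $b'$ differ. Then $q'\ge k-2$, because $h$ agrees with $f$ up to that index.
Also $q'\le2k-3$, since otherwise $b'_n\ge b_n$ for all $n$ and $\Delta\le0$.

We check that $b_{q'}>b'_{q'}$. This is clear if $q'=k-2$. If $q'=k-1$, then $q=k-1$, so
$g_{k-1}\ne-1$ and $b'_{q'}\le1=b_{q'}$. If $q'\ge k$, the opposite inequality would give
$\Delta\le\gam^{q'}(-1+\gam+\dots+\gam^{k-3})<0$ by \eqref{eq-Y}.

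So Lemma~\ref{lem-carry}(i) applies, with $q'$ in place of $q$ and $a=2k-2$. Here
$N\ge2k-7$, so $\sum_{n>N}b_nx^n\le4$. We obtain
$$
(1-x)\bigl(h(x)-g(x)\bigr)\ge x^{q'}(1-r)-o(1)\ge r^2(1-r)-o(1).
$$
Since $(1-x)h(x)=-1+r+r^2+o(1)$, it follows that
$$
(1-x)g(x)\le-1+r+r^3+o(1)<0,
$$
as $0.65+0.65^3<0.93$. \qed

\medskip

\noindent{\em Proof of Lemma~\ref{lem-double}.}
We first solve a limiting problem. Put $\Psi_L(r)=-1+2r-2r^L$ and
$L_*=\rho_*/(\rho_*-\half)$. By the Appendix, $\rho_*\in(0.64,0.65)$ and $L_*\in(4,5)$.
Equation \eqref{eq-rho} says that $\rho_*^{L_*}=\rho_*-\half$, and hence
$\Psi_{L_*}(\rho_*)=\Psi'_{L_*}(\rho_*)=0$. The function $\Psi_L(r)$ is strictly concave
in $r$ and strictly increasing in $L$.

Let $I\subset(0.64,0.65)$ be a closed interval of length less than $\eps$ centered at
$\rho_*$. Choose $4<L_-<L_*<L_+<5$ so that $\Psi_L<0$ at the endpoints of $I$ for all
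$L\in[L_-,L_+]$. We have $\max_I\Psi_{L_-}<0<\max_I\Psi_{L_+}$. For a sufficiently large
integer $M\ge20$, the same inequalities hold for
$$
\Phi_L(r)=\Psi_L(r)+r^M\bigl(2-\half E(r)\bigr).
$$
By continuity, $\max_I\Phi_L=0$ for some $L\in(L_-,L_+)$. The maximum is attained at an
interior point $\rho$, so $\Phi_L(\rho)=\Phi_L'(\rho)=0$. We fix $M,L,\rho$; the implied
constants below may depend on them.

Given $\lam$ close to $1$, let $k$ be an even integer nearest to $\log\rho/\log\lam$, and
put $\ell=\lfloor Lk\rfloor$ and $m=Mk$. Then $1-\lam\asymp1/k$, $\lam^k=\rho+O(1/k)$ and
$\ell/k=L+O(1/k)$. Consider
$$
G(x)=F_\emptyset(x)-\half\sum_{n\in W}x^n=2+\frac{\Phi_{\ell/k}(x^k)}{1-x}.
$$
Both $\Phi_{\ell/k}(\lam^k)$ and $\Phi'_{\ell/k}(\lam^k)$ are $O(1/k)$. Therefore
$G(\lam)=O(1)$ and $G'(\lam)=O(k)$.

Encode $S$ by the signs $\omega_n=1$ for $n\in S$ and $\omega_n=-1$ for
$n\in W\setminus S$. Then $F_S=G-\half\sum_{n\in W}\omega_nx^n$. Introduce the column
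vectors and the matrix
$$
u_i=\lam^i\binom{1}{i/k},\qquad
v_1=2\lam^{-a_1}\binom{G(\lam)}{(\lam G'(\lam)-a_1G(\lam))/k},\qquad
A=\lam^{2k}\begin{pmatrix}1&0\\2&1\end{pmatrix}.
$$
We have $v_1=O(1)$ and $u_{i+2k}=Au_i$. The two equations $F_S(\lam)=F_S'(\lam)=0$ are
equivalent to
\begin{equation}\label{eq-steer}
\sum_{j\ge1}A^{j-1}\sum_{0\le i<k/2}\omega_{a_j+i}\,u_i=v_1 .
\end{equation}
Define recursively
$$
v_{j+1}=A^{-1}\Bigl(v_j-\sum_{0\le i<k/2}\omega_{a_j+i}\,u_i\Bigr).
$$
Since $A^j\to0$, equation \eqref{eq-steer} holds whenever the sequence $v_j$ is bounded.

Put $s=\lfloor k^{2/3}\rfloor$ and $B=2^{k/2-2s-1}$. We have $|v_1|\le\sqrt k$ for large
$k$. It remains to show that if $|v_j|\le\sqrt k$, then there are at least $B$ choices of
signs on $W_j$ for which $|v_{j+1}|\le\sqrt k$ and each sign occurs at least four times.

First choose the signs with $s\le i<k/2-s$. As $|u_i|^2\le5/4$, the square of the norm of
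the corresponding sum has mean at most $k$ over all choices. So for at least half of the
choices, that is, for at least $B$ of them, this sum has norm at most $2\sqrt k$. Fix such
a choice, and let $w$ be $v_j$ minus this sum. Then $|w|\le3\sqrt k$.

The vectors $u_0$ and $u_{k/2}$ have determinant $\lam^{k/2}/2\ge0.4$. Hence
$w=d\,u_0+d'u_{k/2}+O(1)$ for some integers $d,d'=O(\sqrt k)$ of the same parity as $s$.
Since $\sqrt k=o(s)$, we can choose the first $s$ signs of the window with sum $d$ and the
last $s$ signs with sum $d'$, and each sign then occurs at least four times. The first $s$
vectors $u_i$ equal $u_0+O(s/k)$, and the last $s$ equal $u_{k/2}+O(s/k)$. Thus
$v_{j+1}=O(s^2/k)=O(k^{1/3})$, which is at most $\sqrt k$ in norm for large $k$. \qed

\medskip

\noindent{\em Proof of Theorem~\ref{th-locon}.}
Let $z\in\Nk_0$ be off the diagonal and not a fold. Each witness for $z$ has a patch of
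arbitrarily small diameter. Finitely many of the corresponding cylinders cover the compact
set of witnesses. By \eqref{eq-comp}, every point of $\Nk_0$ near $z$ has a witness in one
of these cylinders, and so it lies in the corresponding patch. The union of these patches
is therefore a small connected neighborhood of $z$ in $\Nk_0$.

Now let $z=(\gam,\gam)$. If $\gam>2^{-1/2}$, then $z$ is interior to $\Nk_t$. Otherwise
$\gam<\alpha_3$, so every witness $f$ has a simple or a double zero at $\gam$. Choose a
small disk about $\gam$ and a cylinder about $f$ on which the number of zeros in the disk
is constant. If the zero is simple, this cylinder yields only diagonal points near $z$.
If it is double, then $\gam\ge\alpha_2$. In that case map each $g$ in the cylinder to the
pair of real parts of its two zeros in the disk, in increasing order. This map is
continuous. Its values lie in $\Nk_0$, because nonreal zeros give a point of the diagonal.
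By Lemma~\ref{lem-bou} its image is connected. As before, finitely many such images,
their reflections in the diagonal, and a short piece of the diagonal form a connected
neighborhood of $z$ in $\Nk_0$.

For the second statement, suppose that $C$ is a component of $\Nk_0$, other than the main
one, that contains no fold. By symmetry we may assume that $\gam<\lam$ and $\gam\lam<\half$
on $C$. By the first part, $C$ is open as well as closed in $\Nk_0$.

Let $f$ be a witness for a point of $C$. It is not $1-x-x^2-\cdots$, which has only one
zero. Let $n$ be the first positive index with $f_n\ne-1$, and let $Y$ be the cylinder of
length $n$ containing $f$. Every $g\in Y$ satisfies $g(x)\ge(1-2x)/(1-x)+x^n$ on $(0,1)$.
So its positive zeros are at least $\half+\delta$, for some fixed $\delta>0$. Thus all
points of $C$ with a witness in $Y$ lie in the compact set
$C\cap\{\gam\ge\half+\delta\}$.

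For $g\in Y$, let $\nu(g)$ be the number of points of $C$ for which $g$ is a witness. This
number is finite, and it is locally constant in $g$. Indeed, the zeros involved are simple,
so each pair persists under small perturbations, and it stays in $C$ because $C$ is open
in $\Nk_0$. By compactness no further pairs appear. By Lemma~\ref{lem-bou}, $\nu$ is
constant on $Y$. However, $\nu(f)\ge1$, while $Y$ contains
$(1-x-\dots-x^{n-1})/(1-f_nx^n)$, which has at most one zero in $(0,1)$. This is a
contradiction. \qed

\medskip

\noindent{\em Proof of Proposition~\ref{prop-thr}.}
We omit the index $j$. Write the coefficients of the given series $f$ as
$f_n=-1+\theta_n$, with $\theta_0=2$ and $0\le\theta_n\le2$. The equation $f(\gam)=0$ reads
$$
\sum_{n\ge1}\theta_n\gam^n=\frac{2\gam-1}{1-\gam}.
$$
Here $\gam>\half$, since $f$ has a second zero. Define $\kappa$ by $\gam^\kappa=2\gam-1$.
Then $\sum_{1\le n\le\kappa}\theta_n\le1/(1-\gam)\le3$.

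Put $s=-\log\lam$ and $\Lambda=-\log(\rho_*-\half)$. From
$\Lambda f(\lam)-s\lam f'(\lam)=0$ we get
$$
\sum_{n\ge0}(\Lambda-ns)e^{-ns}=\sum_{n\ge0}\theta_n(\Lambda-ns)e^{-ns}
\le5\Lambda+2\sum_{n>\kappa}(\Lambda-ns)_+e^{-ns}.
$$
Multiply by $s$, and pass to a subsequence along which $\kappa s=-\log\varrho$ tends to a
limit $c\in[0,\infty]$. Since $s\to0$, the sums become integrals:
$$
\Lambda-1\le H(c):=2\int_c^\infty(\Lambda-t)_+e^{-t}\,dt .
$$
The function $H$ is nonincreasing, and strictly decreasing on $[0,\Lambda]$. At
$c_*=-\log\rho_*<\Lambda$ we have $H(c_*)=2\rho_*(\Lambda-c_*)-1$, which equals
$\Lambda-1$ by \eqref{eq-rho}. Hence $c\le c_*$, as required. \qed

\medskip

\noindent{\em Proof of Corollary~\ref{cor-sharp}.}
By Theorem~\ref{th-locon}, all points of $\Zk$ are folds. Near $(\half,1)$ the multiple
zero must be at $\lam$, since $\gam<\alpha_2$. So Proposition~\ref{prop-thr} gives
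$\liminf\varrho\ge\rho_*$, and Theorem~\ref{th-main} gives equality.

At such a fold $\lam\ge\psi(\gam)$, by the definition of $\psi$. So the upper limit in the
corollary is at most $1$. By the properties of $\psi$ recalled in Section 1,
Proposition~\ref{prop-thr} also applies to the points $(\gam,\psi(\gam))$. Take a sequence
in $\Zk$ tending to $(\half,1)$ along which $\varrho\to\rho_*$. Along it,
$$
\frac{1-\lam}{1-\psi(\gam)}\sim\frac{\log\lam}{\log\psi(\gam)}
=\frac{\log\varrho(\gam,\lam)}{\log\varrho(\gam,\psi(\gam))}\ge1-o(1). \qed
$$

\medskip

\noindent{\em Proof of Theorem~\ref{th-tips}.}
We use a version of the perturbation estimate from the proof of
\cite[Theorem 2.3]{Sol}. Changing one coefficient in order to force an eventually constant
tail is also a tool in \cite{Ros}. Let $x_0\in(0,1)$ be a simple zero of $f\in\Bk$, let
$\omega=\pm1$, and let $R$ be a power series with coefficients in $\{0,1,2\}$ and
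$R(0)\ge1$. For large $n$, the series $f+\omega x^nR$ has a unique zero $\tilde x$ near
$x_0$, and uniformly in $R$,
\begin{equation}\label{eq-pert}
\tilde x-x_0=-(1+o(1))\,\frac{\omega x_0^nR(x_0)}{f'(x_0)}\qquad(n\to\infty).
\end{equation}
Indeed, $f(\tilde x)=-\omega\tilde x^nR(\tilde x)$ shows that $\tilde x-x_0$ is
exponentially small, so that $\tilde x^nR(\tilde x)\sim x_0^nR(x_0)$.

\smallskip

(i)$\Rightarrow$(ii). Let $f$ be a witness and put $\omega=\sigma\sign f'(\lam_0)$. Suppose
that $f_n\ne\omega$ for infinitely many $n$. For these $n$ we have $f+\omega x^n\in\Bk$.
By \eqref{eq-pert} we get points of $\Nk$ with $\sigma(\lam_0-\lam)\asymp\lam_0^n$ and
$|\gam-\gam_0|\asymp\gam_0^n=o(\lam_0^n)$. This contradicts (i).

\smallskip

(ii)$\Rightarrow$(iii). Let $f$ and $\omega$ be as above. Every $g\in\Bk\setminus\{f\}$
close to $f$ has the form $f-\omega x^nR$, with $R$ as in \eqref{eq-pert} and $n$ large.
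Such a $g$ does not vanish at $\gam_0$. So the witnesses for $z_0$ form a discrete compact
set, which is finite. By \eqref{eq-comp}, each point of $\Nk\setminus\{z_0\}$ near $z_0$ has
a witness of this form, for one of the finitely many $f$. By \eqref{eq-pert},
$|\gam-\gam_0|\asymp\gam_0^n$ and
$\sigma(\lam-\lam_0)\asymp\lam_0^n=(\gam_0^n)^\alpha$. This is (iii).

The series $f-\omega x^n$ show that $z_0$ is not isolated. Its coordinates are algebraic
because $(1-x)f$ is a polynomial with integer coefficients. The implication
(iii)$\Rightarrow$(i) is immediate.

\smallskip

It remains to prove density. Let $z\in\Nk_+\cap\partial\Nk$ be a point that is not a fold.
By compactness of $\Bk$, a small open rectangle $Q=I\times I'$ about $z$ contains no folds
and does not meet the diagonal. We show that $Q$ contains a cusp corner.

We claim that some vertical segment $\{\gam_1\}\times I'$ meets both $\Nk$ and its
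complement. Otherwise $\Nk\cap Q=X\times I'$, where $X$ is a nonempty, proper, relatively
closed subset of $I$. Let $\gam_0\in X$ be an endpoint of a component of $I\setminus X$,
and let $f$ be a witness for a point of $\{\gam_0\}\times I'$. By \eqref{eq-pert}, for one
choice of $\omega$ and all large $n$, the series $f+\omega x^n$ has a pair of zeros in $Q$
lying over that component. So this series is not in $\Bk$, which means that $f_n=\omega$
for all large $n$. There are only countably many such $f$, and each has finitely many zeros
in $I'$. They cannot account for the whole segment $\{\gam_0\}\times I'$. This proves the
claim.

Choose $(\gam_1,\lam_1)\in Q\setminus\Nk$ and $(\gam_1,\lam_2)\in Q\cap\Nk$, and let
$\sigma=\sign(\lam_2-\lam_1)$. Take $\eta>0$ such that
$[\gam_1-\eta,\gam_1+\eta]\times\{\lam_1\}\subset Q\setminus\Nk$. Let $Q'$ be the closed
rectangle with this base and with opposite side at height $\lam_2$. Fix
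$D>|\lam_2-\lam_1|/\eta$, and let $z_0=(\gam_0,\lam_0)$ minimize
$$
\sigma(\lam-\lam_1)+D|\gam-\gam_1|
$$
on $\Nk\cap Q'$. The minimum is at most $|\lam_2-\lam_1|$, so $z_0$ is not on a vertical
side of $Q'$. It is not on the base either. Points near $z_0$ with
$D|\gam-\gam_0|<\sigma(\lam_0-\lam)$ therefore lie in $Q'$ and give a smaller value, so
they are not in $\Nk$. Thus $z_0$ satisfies (i). \qed

\section{Appendix: the constant $\rho_*$}

Let $\varphi(\rho)=\rho\log\rho-(\rho-\half)\log(\rho-\half)$. On $(\half,1)$ we have
$$
\varphi'(\rho)=\log\frac{\rho}{\rho-\frac12}>0,
$$
so \eqref{eq-rho} has at most one solution. Moreover,
$$
\varphi(0.64)\approx-0.2856+0.2753<0,\qquad \varphi(0.65)\approx-0.2800+0.2846>0 .
$$
Hence $0.64<\rho_*<0.65$, and $L_*=\rho_*/(\rho_*-\half)$ lies between $13/3$ and $32/7$.
Only these bounds are used in the proofs.

\end{document}
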